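# Waiting instead of normalizing: a short proof of completeness for the tree hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Elberfeld and Müller proved that model checking for bounded-variable first-order logic is complete, level by level, for the tree hierarchy of parameterized space classes. We give a short proof from the definitions. One construction covers all levels, with no normal form for machines and no function symbols. We also give short proofs of the other three theorems in the introduction of their paper. One of them turns out not to need its complexity assumption.

## 1. Known results and what is new

The main theorem is the following. Definitions are in Section 2.

**Theorem 1** (Chen, Elberfeld and Müller [1, Theorem 1.1]). *Let s ≥ 2 and t ≥ 1. Under pl-reductions,*

1. *p-MC(Σₜˢ) is complete for TREE[t];*
2. *p-MC(FOˢ) is complete for TREE[∗].*

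The class TREE = TREE[1] was introduced by H. Chen and Müller [3], who showed that homomorphism problems for trees are complete for it. The paper [1], which extends [2], contains the simplest proof of Theorem 1 that I know of. Its hardness argument has three stages.

- The machine is transformed twice, so that all its runs make their choices in one prescribed pattern [1, Lemma 3.6]. The two parts of the theorem use different patterns.
- Acceptance is expressed by a formula with function symbols, using a predicate and a recursive clause for each of four kinds of choice.
- The function symbols are eliminated by changing both the formula and the structure. This step relies on the prescribed pattern.

**What is new.** We leave the machine unchanged. The formula follows a fixed schedule of quantifiers, and a configuration that cannot use the current quantifier *waits* on a self-loop. Waiting preserves acceptance, and a pigeonhole argument shows that the schedule is long enough.

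This removes the first and third stages. The second shrinks to one clause and its dual, with no equality and no predicates for kinds of choice. Both parts of Theorem 1 follow at once.

As in [1], we contract deterministic stretches of the computation, and we use the standard evaluation algorithm for membership. Section 3 contains the whole proof and uses no cited result.

Sections 4 and 5 are independent of Section 3 and treat Theorems 1.2–1.4 of [1]. We obtain the deterministic model checker from a single identity, without rewriting formulas during the recursion. We also prove the lower bound of Theorem 1.3 unconditionally.

## 2. Definitions

We use the definitions of [1].

**Logic.** The classes Σ₀ = Π₀ consist of the quantifier-free formulas. The class Σₜ₊₁ is the closure of Πₜ under ∧, ∨ and ∃. The class Πₜ₊₁ is the closure of Σₜ under ∧, ∨ and ∀. We write FOˢ for the relational formulas with at most s variables, and Σₜˢ for Σₜ ∩ FOˢ.

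A finite structure 𝐀 is encoded by listing its universe A and then its relations. Its size is |𝐀|. Given a sentence φ and a structure 𝐀, the problem p-MC(Φ) asks whether φ ∈ Φ and 𝐀 ⊨ φ. The parameter is |φ|.

**Space and reductions.** A parameterized problem is a language together with a logspace computable parameter κ. On input z, *pl-space* means space f(κ(z)) + O(log |z|) for a computable f. A *pl-reduction* is a many-one reduction computable in pl-space with a write-only output tape. For some computable g, its output has parameter at most g(κ(z)) and length at most g(κ(z))·|z|^{O(1)}. We ignore the empty input.

**Machines.** Each non-halting configuration c is either deterministic or a *choice*. For each type q ∈ {∃, ∀} there are two kinds of choice.

- A *q-bit* has two successors, c⁰ and c¹.
- A *q-jump* has |z| successors, obtained by resetting the state and placing the input head on any input cell.

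The set of *accepting* configurations is the least set that contains the accepting halting configurations, every deterministic configuration or ∃-choice with an accepting successor, and every ∀-choice all of whose successors are accepting. The machine accepts if its initial configuration is accepting.

A run is *t-alternating* if its sequence of jumps splits into t possibly empty blocks, of types ∃, ∀, ∃, … in this order. Bits play no role in this condition.

A problem is in **TREE[∗]** if it is accepted by a pl-space machine that makes at most f(κ(z)) choices on every run, for some computable f. It is in **TREE[t]** if, in addition, all runs are t-alternating.

## 3. Proof of Theorem 1

### Membership

Check that φ belongs to the required class, and push its negations to the atoms. Then walk down from the root of φ, storing the current subformula and the values of the s variables.

- At ∨ or ∧, select a child by an ∃-bit or a ∀-bit, respectively.
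- At ∃x or ∀x, select a value for x by a jump of the same type, reading the head position modulo |A|.
- At a literal, accept if and only if it is true.

This decides 𝐀 ⊨ φ in pl-space with at most |φ| choices. The jumps follow the quantifiers along one branch of φ, so every run is t-alternating if φ ∈ Σₜ.

### Hardness

Let M witness that a problem is in TREE[t] or TREE[∗], and let z be an input. From κ(z), compute a number k such that every run makes fewer than k choices. In the case of TREE[∗], put t = k. In both cases, all runs on z are now t-alternating.

It suffices to construct a structure and a Σₜ²-sentence, the latter depending only on t and k, such that the sentence holds exactly when M accepts z.

**The structure.** Let S ≥ log |z| be a pl-space bound for M. The universe consists of all configurations on z that use space at most S, together with an extra rejecting halting configuration ⊥.

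For a configuration c, let c\* be the first choice or halting configuration in the computation from c, possibly c itself. Put c\* = ⊥ if the computation loops or exceeds space S before reaching one.

Call c *reachable* if it is ⊥ or occurs on a run from the initial configuration c₀. If c is reachable, then so is c\*, and c\* is accepting if and only if c is.

There are two unary relations: I = {c₀\*}, and the set F of accepting halting configurations. There are four binary relations $E^q_b$, for q ∈ {∃, ∀} and b ∈ {0, 1}. We define them by their sets of out-neighbours:

$$
E^q_b(c)=
\begin{cases}
\{d^* : d\text{ is a successor of }c\} & \text{if } c \text{ is a choice of type } q,\\
\{(c^b)^*\} & \text{if } c \text{ is a bit of the other type},\\
\{c\} & \text{otherwise.}
\end{cases}
$$

In the third case we say that c *waits*. For every reachable c,

$$
\begin{aligned}
c\text{ is accepting}
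&\iff \text{for both } b,\text{ some } d\in E^\exists_b(c)\text{ is accepting}\\
&\iff \text{for some } b,\text{ every } d\in E^\forall_b(c)\text{ is accepting.}
\end{aligned}
\tag{1}
$$

Indeed, in the first case of the definition, b is irrelevant and (1) is the acceptance rule for c. In the second case, d is unique and the quantifier over b gives the acceptance rule. In the third case, d = c.

**The sentence.** For words w over {∃, ∀}, define

$$
\begin{aligned}
\theta_\varepsilon(x)&=F(x),\\
\theta_{\exists w}(x)&=\bigwedge_{b=0,1}\exists y\,\bigl(E^\exists_b(x,y)\wedge\theta_w(y)\bigr),\\
\theta_{\forall w}(x)&=\bigvee_{b=0,1}\forall y\,\bigl(\neg E^\forall_b(x,y)\vee\theta_w(y)\bigr).
\end{aligned}
$$

Here $\theta_w(y)$ is $\theta_w(x)$ with x and y interchanged throughout. Let σ = ∃ᵏ∀ᵏ∃ᵏ⋯ consist of t blocks of length k. Our sentence is

$$
\exists x\,\bigl(I(x)\wedge\theta_\sigma(x)\bigr)\in\Sigma_t^2 .
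$$

**Correctness.** For w = q₁⋯qₘ, a *w-walk* is a walk of m steps whose i-th step lies in $E^{q_i}_0\cup E^{q_i}_1$.

Suppose that c is reachable and that every w-walk from c ends in a halting configuration. Then $\theta_w(c)$ holds if and only if c is accepting. This follows by induction on |w|: the base case is the definition of F, and the step is (1).

It therefore suffices to show that *every σ-walk from c₀\* ends in a halting configuration.*

Suppose that one does not. Every vertex of this walk has the form d\*, and halting configurations wait forever, so all its vertices are choices. Its non-waiting steps follow a single run of M, so there are fewer than k of them. Hence the walk waits at least once in each of the t blocks of σ.

In a block qᵏ, a choice waits only if it is a jump of the other type. The run therefore contains t jumps of types ∀, ∃, ∀, … in this order. The first of these cannot lie in the first block of jumps of the run, which is existential. Each further one lies in a later block than its predecessor. So the run needs t + 1 blocks, a contradiction.

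**Complexity.** The sentence is computable from κ(z) alone. Configurations have codes of O(S) bits, so the structure has size 2^{O(S)} ≤ g(κ(z))·|z|^{O(1)} for a computable g. We compute c\* in space O(S) by simulating M, with a step counter to detect loops. We then print the structure by cycling through configurations and pairs of configurations. This is a pl-reduction. ∎

## 4. The deterministic model checker

In this section logarithms are taken to be at least 1, and formulas may contain constants.

**Theorem 2** ([1, Theorems 1.4 and 6.1]). *Fix t ≥ 1. Let φ ∈ Σₜ have N nodes in its syntax tree, and at most w free variables in each subformula. Then φ can be evaluated in 𝐀, under a given assignment, in space*

$$
O\bigl(\log N\cdot(w\log|A|+\log|\varphi|)+\log|\mathbf A|\bigr).
$$

*In particular, p-MC(Σₜˢ) is decidable in space O(log |φ|·(log |φ| + log |𝐀|)).*

Like [1], we recurse at a separator of a tree, an idea familiar from Spira [4] and Ruzzo [5]. The proof in [1] inserts new constants and equality guards into the formula. It must then control the growth of the formula, supply a separate algorithm for small formulas, and reconstruct the rewritten formulas. Identity (2) below makes these steps unnecessary.

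*Proof.* We use induction on t. We may assume that negations occur only at atoms, since this form is logspace computable and can be recomputed on demand.

Treat literals and maximal subformulas beginning with ∀ as leaves. Literals are evaluated by lookup. Leaves of the second kind occur only if t > 1. They lie in Πₜ₋₁, so we evaluate their negations by induction. All inner nodes are now ∧, ∨ or ∃.

For a node v, let Aᵥ be the nonempty set of assignments to its free variables. Its *value* [v] ⊆ Aᵥ is determined from the values of its children by the usual semantics. To *pin* v to X ⊆ Aᵥ means to treat v as a leaf with value X.

Consider the tree with any pins already in place, and a node v in the subtree at u. Write $[u]_{v:=X}$ for the value of u after pinning v to X. Each of ∧, ∨ and ∃ preserves unions of nonempty families in each argument separately. Composing along the path from v to u shows that $X\mapsto[u]_{v:=X}$ does too. Hence

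$$
[u]=\bigcup_{\beta\in A_v}[u]_{v:=[v]\cap\{\beta\}}.
\tag{2}
$$

The following procedure Test(u, α) decides whether α ∈ [u]. If u is a leaf, original or pinned, it evaluates u directly. Otherwise, let m be the number of inner nodes in the current subtree at u. Starting at u, descend to a child whose subtree has more than m/2 inner nodes, for as long as there is one. Let v be the node reached. For each β ∈ Aᵥ:

1. Decide whether β ∈ [v] by calling Test on the children of v. If v is an ∃-node, try each assignment of its child that extends β.
2. Pin v to [v] ∩ {β}, call Test(u, α), and remove the pin.

Return true if some call in step 2 did. This is correct by (2).

Every recursive call has at most m/2 inner nodes, so the depth is O(log N). A stack frame holds a constant number of nodes, assignments and bits, which take space O(w log |A| + log |φ|). The pins are read from the stack. Navigating the tree, counting nodes and looking up literals take O(log |φ| + log |𝐀|) reusable space. The induction stacks at most t such computations, which gives the bound.

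For the last assertion, note that w ≤ s and that membership in Σₜˢ can be checked in logarithmic space. ∎

*Remark.* After Remark 6.4, [1] sketches a shorter second proof for t = 1, by reduction to reachability. That reduction is incorrect as stated, because its vertices remember only the free variables of the current subformula. Take ∃x((Px ∧ ∃y y=y) ∧ Rx), with P = {1} and R = {2}. A path can enter the subformula ∃y y=y with x = 1 and leave it with x = 2. The target is then reachable although the sentence is false. The first proof in [1] is not affected.

## 5. The two lower bounds

The class para-L consists of the problems decidable in deterministic pl-space. The class PATH consists of those accepted in nondeterministic pl-space with f(κ(z))·log |z| guessed bits, for a computable f. Following [1], *Savitch's theorem is optimal* means NL ⊄ SPACE(o(log² n)).

**Theorem 3** ([1, Theorem 1.2]). *If Savitch's theorem is optimal, then PATH ⊄ para-L.*

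This is the known graph-powering argument (see [1, 6]), which we include for completeness.

*Proof.* Deciding whether there is a directed path of length at most k between two given vertices is in PATH: guess the path one vertex at a time. So if PATH ⊆ para-L, some algorithm D solves this problem on n-vertex graphs, for 2 ≤ k ≤ n, in space f(k) + a log n.

Put G₀ = G, and join u to v in Gᵢ₊₁ if Gᵢ has a path of length at most k from u to v. After ⌈log n / log k⌉ rounds we obtain the reachability relation of G. We decide the edges of Gᵢ₊₁ by running D and recomputing the edges of Gᵢ on demand.

Try this with k = n, n − 1, …, 2 until an attempt finishes. Abandon an attempt with k > 2 as soon as a copy of D exceeds space (a + 1) log n. Attempt k then uses space at most C log² n / log k, with C independent of k.

For each fixed k₀ and all large n, attempt k₀ would not be abandoned, so the total space is at most C log² n / log k₀. Thus directed reachability, which is NL-complete, is decidable in space o(log² n). ∎

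Theorem 1.3 of [1] states that, if Savitch's theorem is optimal, then p-MC(Σ₁²) is not decidable in space o(f(|φ|)·log |𝐀|) for any f. Its proof defines this bound to mean g(f(|φ|)·log |𝐀|), where g(m)/m → 0. With that definition the hypothesis can be dropped.

**Theorem 4.** *For no functions f and g with g(m)/m → 0 is p-MC(Σ₁²) decidable in space g(f(|φ|)·log |𝐀|).*

*Proof.* We use Shepherdson's crossing tables [7]. Fix φ = ∃x(Px ∧ Rx), and consider structures with universe {1, …, n}. On these inputs, such a machine uses space o(log n). It therefore has r = n^{o(1)} memory states, where a memory state is a configuration without the input head position.

Split the input into a prefix that ends with the list of P and a suffix that contains the list of R. Associate a table with the prefix. It has one entry for the start of the computation, and one for each memory state in which the head may re-enter the prefix from the right. An entry records what happens next: the head leaves the prefix in a specified memory state, the machine accepts, it rejects, or none of these happens within the space bound.

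For large n there are at most (r + 3)^{r+1} < 2ⁿ tables. So two different sets P and P′ have the same table, and the machine gives the same answer on (P, R) and (P′, R) for every R. This is wrong when R = {i} and i lies in exactly one of P and P′. ∎

## References

[1] Y. Chen, M. Elberfeld and M. Müller. The parameterized space complexity of model-checking bounded variable first-order logic. *Logical Methods in Computer Science* 15(3), 31:1–31:29, 2019. arXiv:1703.01860.

[2] Y. Chen and M. Müller. Bounded variable logic, parameterized logarithmic space, and Savitch's theorem. *MFCS*, 2014.

[3] H. Chen and M. Müller. The fine classification of conjunctive queries and parameterized logarithmic space complexity. *PODS*, 2013. arXiv:1306.5424.

[4] P. M. Spira. On time-hardware complexity tradeoffs for Boolean functions. *Fourth Hawaii International Symposium on System Sciences*, 1971.

[5] W. L. Ruzzo. Tree-size bounded alternation. *Journal of Computer and System Sciences* 21, 218–235, 1980.

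[6] A. Wigderson. The complexity of graph connectivity. *MFCS*, 1992.

[7] J. C. Shepherdson. The reduction of two-way automata to one-way automata. *IBM Journal of Research and Development* 3, 198–200, 1959.
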